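# Local unitary equivalence of multipartite pure states with two unrestricted parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the local unitary equivalence of two $N$-partite pure states at a cost governed by the degeneracy of only $N-2$ parties. Let $M$ be the dimension of the Hilbert space and $D$ the total multiplicity of the repeated nonzero eigenvalues of the reduced states of these parties. Our test applies to all states and uses $\exp\big((D+2)^{1+o(1)}\log^4M\big)$ exact operations. For bounded $D$ it is polynomial in $M$. In particular, one nondegenerate party suffices for a polynomial-time test of tripartite states.

**Keywords:** local unitary equivalence, multipartite states, high order singular value decomposition

## I. Introduction

Two pure states carry the same entanglement when unitary operations on the separate parties turn one into the other. Deciding this local unitary (LU) equivalence is the first step in classifying entanglement.

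Makhlin [1] found complete invariants for two-qubit mixed states, and Kraus [2] treated pure states of many qubits. Zhou *et al.* [3] studied invariants of bipartite mixed states. For arbitrary dimensions, Liu *et al.* [4] used the high order singular value decomposition (HOSVD) to make the local unitaries block diagonal. Wang, Li, Fei and Zheng [5] shrank the blocks by simultaneous unitary equivalence. Both reductions leave the problem open when large blocks survive.

More recently, Shen, Chen and Fei [6] gave criteria for a class of states whose one-party marginals are all nondegenerate. Chizewer *et al.* [7] gave a polynomial-time test for Haar-random tripartite states. In the worst case the tripartite problem is at least as hard as graph isomorphism [8]. The best published bound we know for $\mathbb C^n\otimes\mathbb C^n\otimes\mathbb C^n$ is $2^{O(n^2)}$, obtained by solving for the entries of the unitaries [9]. Over a finite field $\mathbb F_q$, Qiao and Zhang [10] have reached $q^{O(n)}$ for tensor isomorphism, but their enumeration of vectors is not available over $\mathbb C$.

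In this paper we solve the problem left by [4,5] for every state. Two parties, chosen freely, do not affect the main factor $D$ in the exponent, and neither do the simple eigenvalues of the others. The remaining $D$ dimensions enter almost linearly. For tripartite states this gives:

- polynomial time if one party has a nondegenerate reduced state, or more generally bounded $D$;
- $\exp(c^{1+o(1)}\log^4n)$ operations for all states in $\mathbb C^n\otimes\mathbb C^n\otimes\mathbb C^c$ with $2\le c\le n$;
- $2^{n^{1+o(1)}}$ operations in the worst case.

Traces of words remove the two unrestricted parties, and integer linear algebra removes the phases. What remains is a system of polynomials, which we reduce repeatedly using its Hessians at a few points. Fixing a few vectors and continuing by linear algebra is the individualization idea of [10,11].

Section II collects preliminary results, and Section III treats polynomial systems. Section IV gives the test for tripartite states, with examples. Section V extends it to $N$ parties.

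## II. Some preparations

Let $|\psi\rangle,|\phi\rangle\in\mathbb C^{n_1}\otimes\cdots\otimes\mathbb C^{n_N}$, with $n_j\ge2$ and $M=n_1\cdots n_N$.

**Definition 1.** Partition the basis of each of the parties $3,\dots,N$ into blocks. The *block group* $G$ consists of all $U_1\otimes\cdots\otimes U_N$ with $U_1,U_2$ arbitrary unitaries and $U_3,\dots,U_N$ block diagonal unitaries. Its *degeneracy* $D$ is the total size of the blocks of size at least two.

LU equivalent states have the same one-party spectra. If the spectra agree, restrict each party to the support of its reduced state and pass to HOSVD form. LU equivalence then becomes $G$-equivalence, with the eigenspaces as blocks [4]. One may also start from the reduced forms of [5] and their smaller blocks.

We count exact operations. An arithmetic operation or comparison of real numbers costs one. Finding the real roots of a polynomial costs its degree; the HOSVD itself needs this operation. We write $\kappa(m)$ for a function $2^{C\sqrt{\log(m+2)}}=m^{o(1)}$, where the absolute constant $C$ may change from line to line.

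We use three known results.

- **Specht–Wiegmann** [12]. Two lists of complex matrices are simultaneously unitarily similar if and only if all words in the matrices and their adjoints have the same traces.
- **Integer kernels** [13]. A basis of the integer kernel of an integer matrix can be computed in polynomially many bit operations.
- **Sampling** [9, Ch. 12–13]. For a real polynomial of degree $\delta\geq2$ in $\nu$ variables, a finite set meeting every connected component of its real zero set can be computed in $\delta^{O(\nu)}$ operations.

The first lemma is a standard finite form of the Specht–Wiegmann theorem.

**Lemma 1.** Let $X$ be a list of $s\times s$ matrices. In polynomial time one can find a set $\mathcal W$ of words, of length at most $2s^2$, with the following property. A list $X'$ is unitarily similar to $X$ if and only if $\operatorname{tr}w(X')=\operatorname{tr}w(X)$ for all $w\in\mathcal W$.

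*Proof.* Include the adjoints among the letters. Breadth-first search gives words $u_1=1,u_2,\dots$, of length less than $s^2$, whose values form a basis of the algebra generated by $X$. Let $\mathcal W$ consist of all $v^\dagger v'$, where $v,v'$ are of the form $u_i$ or $au_i$ with $a$ a letter.

If the traces agree on $\mathcal W$, the matrices $v(X)$ and $v(X')$ have the same Gram matrix. So $au_i$ has the same expansion in the $u_j$ for both lists. By induction every word does, and all traces agree. ∎

Let $p$ be a complex-valued $e$-linear form on a real space $E$. We say $p$ has *width* at most $R$ if, for every $j$, its coefficient array has rank at most $R$ when the first $j$ indices label the rows. The next proof uses the rank concentration argument of [14].

**Lemma 2.** If $p\neq0$ has width at most $R$, then $p$ is nonzero on some subspace of dimension at most $1+\lceil\log_2e\rceil\log_2R$.

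*Proof.* We use induction on $\lceil\log_2e\rceil$, the case $e=1$ being clear. Cut the arguments into two halves and write $p=\sum_{i=1}^\rho a_ib_i$ with $\rho\le R$. Here the $a_i$ are linearly independent forms in the left half, and the $b_i$ in the right half. Every combination of the $a_i$, or of the $b_i$, is a contraction of $p$ and so has width at most $R$.

Let $k$ be the dimension given by induction. Write the left arguments as $Y\alpha_j$ and the right ones as $Y\beta_j$, with $Y:\mathbb R^k\to E$ linear. Then the $a_i$ are linearly independent polynomials in $(Y,\alpha)$, and the $b_i$ in $(Y,\beta)$.

Put $a=(a_1,\dots,a_\rho)$. Order multi-indices by degree and then lexicographically. Call $\gamma$ *new* if $\partial^\gamma a$ is not a combination of earlier derivatives with rational functions as coefficients. Exactly $\rho$ multi-indices are new. Differentiating a relation shows that if $\gamma$ is new, so is every coordinatewise smaller index. Hence a new index involves at most $\log_2\rho$ variables.

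At a generic point the new derivatives span $\mathbb C^\rho$ and $b\ne0$. So we can make $\sum a_ib_i\neq0$ by changing at most $\log_2R$ of the variables of $a$, leaving those of $b$ alone. The changed matrix $Y'$ differs from $Y$ by rank at most $\log_2R$, and all arguments lie in $\operatorname{im}Y+\operatorname{im}Y'$. ∎

Now let $V$ be a Euclidean space of dimension $m$. An *algebra* will mean a real algebra $\mathcal A$ of operators on $V$ that contains $I$ and is closed under transposition. We recall the standard facts:

- $\mathcal A$ equals its double commutant.
- $V$ is an orthogonal sum of simple modules, and the projections onto the isotypic components lie in $\mathcal A$.
- The endomorphism ring of a simple module is $\mathbb R$, $\mathbb C$ or $\mathbb H$.

Give a simple module weight $3$, $4$ or $5$ in these three cases. Let $\ell(\mathcal A)\le3m$ be the total weight of $V$.

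**Lemma 3.** Let $\mathcal C\subseteq\mathcal A$ and let $S$ be a simple $\mathcal A$-module. The total weight of $S$ as a $\mathcal C$-module is at least its weight as an $\mathcal A$-module. Equality implies $\mathcal C|_S=\mathcal A|_S$.

*Proof.* If $S$ splits under $\mathcal C$, its weight is at least $6$. Otherwise $\operatorname{End}_{\mathcal C}S\supseteq\operatorname{End}_{\mathcal A}S$, and in case of equality we take commutants. ∎

**Definition 2.** A *recipe* is a finite family of polynomial maps in the input entries and some real parameters. It *can produce* an object if some member takes that value for some choice of parameters.

**Lemma 4.** Let $X_i,X_i'$ be $m\times m$ real matrices and $p_j,p'_j$ vectors. There are recipes with $O(m)$ parameters, degree $m^{O(1)}$ and $m^{O(m)}$ members that can produce:

(a) $m^2$ matrices spanning the algebra $\mathcal A$ generated by the $X_i$, together with an orthonormal basis of any prescribed sum $L$ of its isotypic components;

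(b) an element of any prescribed connected component of $\{g\in O(m):gX_i=X_i'g,\ gp_j=p'_j\}$.

*Proof.* Close the lists under transposition. We use two devices.

First, let $\Lambda$ be a symmetric matrix, and let $\chi$ be its characteristic polynomial divided by the largest possible power of the variable. The projection onto $\ker\Lambda$ is a multiple of $\chi(\Lambda)$. Let the rank of $\Lambda$ select the member of the recipe, and let the multiple be a parameter. This produces the orthogonal projection onto the solution space of any linear system.

Second, any function of a symmetric $m\times m$ matrix is a polynomial in it with $m$ coefficients, which we take as parameters.

(a) Taking commutants twice produces the projection $\Pi$ onto $\mathcal A$. The matrices $\Pi(E_{ij})$ span $\mathcal A$, where the $E_{ij}$ are the matrix units.

Suppose a symmetric $Y\in\mathcal A$ has a spectral projection that is not minimal in $\mathcal A$. Then some $\Pi(E_{ij}+E_{ji})$ has a nonscalar compression to that eigenspace. Adding a small multiple of it increases the number of distinct eigenvalues. Starting from $Y=0$, we reach a matrix $Y=\Pi(S)$ whose spectral projections are all minimal, where $S$ has at most $2m$ nonzero entries. Their positions select the member, and their values are parameters.

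The projection onto $L$ is a function of $Y$. If $C$ consists of $\dim L$ independent columns of this projection, then $C(C^TC)^{-1/2}$ is the required basis.

(b) Add $p_jp_l^T$ and $p_j'p_l'^T$ to the lists. An orthogonal intertwiner of the enlarged lists satisfies $gp_j=\pm p'_j$ with a common sign. It therefore suffices to reach every component of the set of orthogonal intertwiners, which we may assume nonempty.

Let $\Pi$ now project onto the space of intertwiners. We raise the rank one step at a time, as in [15]. If an intertwiner $Z$ is singular, the modules $\ker Z$ and $(\operatorname{im}Z)^\perp$ are isomorphic. So some $\Pi(E_{ij})$ has a nonzero block between them, and adding a small multiple of it raises the rank. Thus $Z=\Pi(S)$ is invertible for some $S$ with at most $m$ nonzero entries, and $g=Z(Z^TZ)^{-1/2}$ is an orthogonal intertwiner.

The others are $gh$, with $h$ in the orthogonal group of the commutant. This group is a product of orthogonal, unitary and compact symplectic groups. Choose $Y$ in the commutant as in (a), with minimal spectral projections $e_i$. The functions $\sum\pm e_i$ of $Y$ meet every component of the group. ∎

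## III. Reduced forms of polynomial systems

**Definition 3.** A *system* is a list $F=(f_j)$ of homogeneous real polynomials on $V$. An *isomorphism* from $F$ to $F'$ is a map $g\in O(V)$ with $f'_j\circ g=f_j$ for all $j$.

Write $H_j(x)$ for the Hessian of $f_j$. Let $\mathcal C_F$ be the algebra generated by the Hessians of the quadratic members, and put $\ell(F)=\ell(\mathcal C_F)$. For an algebra $\mathcal C$, let $\mathcal C[x]$ be the algebra generated by $\mathcal C$, $xx^T$ and all $H_j(x)$.

**Definition 4.** Let $\mathcal A$ be an algebra, $L$ a sum of its isotypic components, and $z\in L$. Let $F^+$ be $F$ together with $\frac12|x|^2$ and $\langle z,x\rangle$. The *reduced system* $F^\flat$ consists of the following polynomials in $(v_0,v_1,v_2)\in L^3$:
$$\langle Av_s,v_t\rangle\quad(0\le s,t\le2),\tag{1}$$
$$\langle H_j(v_0)A\nabla f_i(v_1),\,A'\nabla f_l(v_2)\rangle,\tag{2}$$
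$$\operatorname{tr}\big(AH_j(v_0)\big).\tag{3}$$
Here $f_i,f_j,f_l$ run over $F^+$, and $A,A'$ over a spanning list of $\mathcal A$. Gradients and Hessians are taken in $V$.

The Hessians of (1) generate the algebra $\mathrm{Mat}_3(\mathcal A|_L)$. So every automorphism of $F^\flat$ has the form $u\oplus u\oplus u$, where $u$ is an isometry of $L$ commuting with $\mathcal A$. We denote it by $u$.

**Theorem 1.** Let $\lambda\ge\ell(F)$ and let $1\le k\le\lambda$ be an integer. There are points $x_1,\dots,x_{2k}$, the last of which we call $z$, and a sum $L\ni z$ of isotypic components of $\mathcal A=\mathcal C_F[x_1]\cdots[x_{2k}]$, with the following properties.

(i) $\ell(F^\flat)\le25\lambda/k$.

(ii) For every automorphism $u$ of $F^\flat$, some $g\in O(V)$ commutes with $\mathcal A$ and satisfies
$$g\nabla f_j(v)=\nabla f_j(uv)\qquad(v\in L,\ f_j\in F^+).\tag{4}$$
Every such $g$ is an automorphism of $F$.

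*Proof.* **Step 1: choice of the points.** Fix an algebra $\mathcal C$. Call an isotypic component $Q$ of $\mathcal C[x]$ *quiet* if $x\perp Q$ and $\mathcal C[x]|_Q=\mathcal C|_Q$. The pairs $(x,Q)$ with $Q$ quiet form a semialgebraic set with finite fibres. So on some open ball the quiet components can be listed as analytic functions $Q_1(x),\dots,Q_p(x)$.

Fix $y$ in this ball and put $\mathcal B=\mathcal C[y]$. For $x$ near $y$ we have $Q_i(y)\cap Q_l(x)=0$ whenever $i\ne l$. Put $T_i(x)=Q_i(y)\cap Q_i(x)$, which is a $\mathcal B$-module. Choose an open set $\Omega$ of such points $x$ on which every $\dim T_i(x)$ is constant and $x$ has a nonzero component in every $Q_i(y)$.

Keep the indices $i$ for which $T_i(x)$ has at least two simple summands. Let $T(x)$ be the sum of these $T_i(x)$, and let $P\in\mathcal B$ project onto the sum of the corresponding $Q_i(y)$.

On $Q_i(x)$, each $H_j(x)$ acts as an element of $\mathcal C$. So there is $B_j(x)\in\mathcal BP$ with
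$$H_j(x)=B_j(x)\quad\text{on }T(x).$$
The algebra $\mathcal BP$ acts faithfully on $T(x)$. Hence $B_j(x)$ is unique, symmetric and analytic in $x$. We claim that
$$T(x)^\perp=\ker P+\mathcal Bx+\sum_j\mathcal B\operatorname{im}\big(H_j(x)-B_j(x)\big).\tag{5}$$
The orthogonal complement of the right side is the largest $\mathcal B$-submodule of $\operatorname{im}P$ that is orthogonal to $x$ and on which $H_j(x)=B_j(x)$ for all $j$. It contains $T(x)$. Conversely, each of its simple submodules lies in some $Q_i(y)$ and in a quiet component at $x$, hence in $T_i(x)$. This proves (5).

Define
$$\Psi_j(x)=\nabla f_j(x)-B_j(x)x,\qquad\Psi=(\Psi_j)_j.$$
Choose $z\in\Omega\setminus\{0\}$ where the derivative of $\Psi$ has maximal rank. Put $\mathcal A=\mathcal B[z]$ and $L=T(z)^\perp$. Any $\mathcal A$-submodule isomorphic to a summand of $T_i(z)$ lies in both $Q_i(y)$ and $Q_i(z)$. So $T(z)$ and $L$ are sums of isotypic components.

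Start with $\mathcal C=\mathcal C_F$ and perform this construction $k$ times, replacing $\mathcal C$ by $\mathcal A$ each time. By Lemma 3 the weight never increases, so in some round
$$\Delta=\ell(\mathcal C)-\ell(\mathcal A)\le\lambda/k.$$
We stop at that round and keep its notation. Repeating $z$ brings the number of points to $2k$.

**Step 2: proof of (i).** Decompose $L$ into simple $\mathcal A$-modules $S$. By Lemma 3, at most $\Delta$ of them have $\mathcal A|_S\ne\mathcal C|_S$. Since $yy^T,zz^T\in\mathcal A$, a summand not orthogonal to $y$ or $z$ contains that point. So there are at most two such summands. Every other summand lies in some $T_i(z)$ that was not kept, and hence equals it. There are at most $p$ of these.

The module $\mathcal Az$ is simple, because each nonzero submodule contains $z$. It meets every $Q_i(y)$, so its $\mathcal C$-weight is at least $3p$. Thus $3p-5\le\Delta$.

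Altogether $L$ has at most $(4\Delta+11)/3\le5\lambda/k$ simple summands. The module $L^3$ has the same number under $\mathrm{Mat}_3(\mathcal A|_L)\subseteq\mathcal C_{F^\flat}$. This gives (i).

**Step 3: $\Psi$ is constant in the directions $T(x)$.** For $\xi,\eta,\zeta\in T(x)$, put $\tau(\xi,\eta,\zeta)=\partial_\xi\partial_\eta\partial_\zeta f_j(x)$. The symmetric matrix $H_j-B_j$ vanishes on $T(x)$. Differentiating this identity gives
$$\tau(\xi,\eta,\zeta)=\langle(\partial_\xi B_j)\eta,\zeta\rangle.$$
Let $h$ be an isometry of $T(x)$ commuting with $\mathcal B$. Then $\tau$ is unchanged when $h$ acts on its last two arguments, and by symmetry on any two. Hence
$$\tau(h^2\xi,\eta,\zeta)=\tau(h\xi,h^{-1}\eta,\zeta)=\tau(\xi,h^{-1}\eta,h^{-1}\zeta)=\tau(\xi,\eta,\zeta).$$
Each simple summand $S$ of $T(x)$ has an orthogonal isomorphic copy in $T(x)$. A quarter turn between the two is such an $h$, with $h^2=-1$ on $S$. So $\tau=0$, and $\partial_\xi B_j=0$ by faithfulness.

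For any $\xi\in V$ we have
$$\partial_\xi\Psi_j=(H_j-B_j)\xi-(\partial_\xi B_j)x.\tag{6}$$
This therefore vanishes for $\xi\in T(x)$. Put
$$U(x)=\ker P+\mathcal B\operatorname{span}\{\partial_\xi\Psi_j(x):\xi\in V,\ \text{all }j\}.$$
By (5) and (6),
$$T(x)^\perp=U(x)+\mathcal Bx.\tag{7}$$
Two further facts hold near $z$. By the constant rank theorem, $U(x)$ depends only on $\Psi(x)$. Since $V=L\oplus T(x)$, the directions $\xi\in L$ suffice in the definition of $U(x)$.

**Step 4: the Hessians along $L$.** Let $W$ be the span of all $A\nabla f_j(v)$ with $A\in\mathcal A$, $v\in L$ and $f_j\in F^+$. It contains $L$.

Take $f_j=\frac12|x|^2$ in (2). This shows that $A\nabla f_i(v)\mapsto A\nabla f_i(uv)$ is a well-defined isometry of $W$ commuting with $\mathcal A$. Extending it by the identity on $W^\perp$ gives a solution of (4).

Now let $g$ be any solution commuting with $\mathcal A$. It preserves $W$, equals $u$ on $L$ and fixes $z$. For $v\in L$ near $z$, each $\Psi_j(v)$ lies in $W$, and $\ker P\subseteq L$. So $U(v)\subseteq W$, and (7) gives $W^\perp\subseteq T(v)$. Thus $H_j(v)$ preserves $W$ and acts as $B_j(v)$ on $W^\perp$. The same holds at $gv$.

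The difference $g^TH_j(gv)g-H_j(v)$ vanishes on $W$ by (2). On $W^\perp$ it equals $A=B_j(gv)-B_j(v)\in\mathcal A$. By (3) its trace against $A$ is zero, and this trace is its squared norm. Therefore
$$g^TH_j(gv)g=H_j(v)\qquad(v\in L\text{ near }z).\tag{8}$$

By (8), $g$ maps the quiet components at $v$ to those at $gv$. It preserves each $Q_i(z)$, so by continuity $gQ_i(v)=Q_i(gv)$. Hence $gT(v)=T(gv)$, and uniqueness gives $B_j(gv)=B_j(v)$. It follows that $\Psi_j(gv)=g\Psi_j(v)$. Differentiating along $L$, we obtain
$$U(gv)=gU(v).\tag{9}$$

**Step 5: from $L$ to $V$.** Let $\Pi(x)$ project onto $T(x)$. For $v\in L$ near $z$ and small $\xi\in T(z)$, let $\gamma_{v,\xi}$ solve
$$\dot\gamma=\Pi(\gamma)\xi,\qquad\gamma(0)=v.$$
By Step 3, $\Psi$ is constant along this curve. So by (7), $\Pi(\gamma)$ is the projection onto $(U(v)+\mathcal B\gamma)^\perp$.

By (9), the curve $g^T\gamma_{gv,g\xi}$ satisfies the same equation with this projection. Both curves stay in the set of $x$ with $\dim(U(v)+\mathcal Bx)=\dim L$, and on this set the projection is locally Lipschitz. Hence $\gamma_{gv,g\xi}=g\gamma_{v,\xi}$.

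Suppose $\deg f_j\ge2$. By Euler's identity, $\nabla f_j(x)$ is a multiple of $H_j(x)x\in T(x)^\perp$. So $f_j$ is constant along the curves. Euler's identity and (8) also give $f_j(gv)=f_j(v)$. Thus $f_j\circ g=f_j$ at every point $\gamma_{v,\xi}(1)$.

The map $(v,\xi)\mapsto\gamma_{v,\xi}(1)$ has the identity as its derivative at $(z,0)$. So these points fill an open set, and $f_j\circ g=f_j$ everywhere. Linear members are preserved directly by (4). ∎

**Remark.** Step 3 is a module version of a classical fact: a multiple eigenvalue of a Codazzi tensor is constant along its eigenspaces [16, Prop. 16.11].

**Theorem 2.** Let $F,F'$ each consist of $r$ polynomials of degree at most $d\ge2$ in $m$ variables. In $(rd^m)^{\kappa(m)}$ operations one can compute a finite set of isomorphisms that meets every connected component of the set of all isomorphisms from $F$ to $F'$.

*Proof.* Put $t=\lceil\sqrt{\log_23m}\,\rceil$ and $k=25\cdot2^t$. We define a recipe recursively. Its input is $F,F'$ and a bound $\lambda\ge\ell(F)$, initially $3m$.

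1. Take points $x_s,x_s'$ $(s\le2k)$ as parameters. Apply Lemma 4(b) to the equations $g_1x_s=x'_s$ and $g_1H_j(x_s)=H'_j(x'_s)g_1$. If $\lambda<k$, output $g_1$.
2. Replace $F'$ by $F'\circ g_1$. Apply Lemma 4(a) to the matrices $H_j(x_s)$ and $x_sx_s^T$ to obtain $\mathcal A$ and $L$. Form $F^\flat$ and $F'^\flat$ with the same $\mathcal A$, $L$ and $z=x_{2k}$. Run the recipe on them with the bound $\lambda/2^t$, and let $u$ be the first diagonal block of its output.
3. Apply Lemma 4(b) to find $g_2$ commuting with $\mathcal A$ such that $g_2\nabla f_j(v)=\nabla f'_j(uv)$ for $v\in L$ and $f_j\in F^+$. This identity is imposed on the coefficient vectors of the two sides. Output $g_1g_2$.

We show by induction that, for every isomorphism $g_0$, the recipe can produce an isomorphism in the component of $g_0$. We always take $x'_s=g_0x_s$.

If $\lambda<k$, then $V$ has fewer than $k$ simple $\mathcal C_F$-summands. Choose the $x_s$ to generate $V$ as a module. The equations of stage 1 then force $g_1=g_0$.

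Otherwise choose the $x_s$ and $L$ by Theorem 1. After stage 1, replace $g_0$ by $g_1^{-1}g_0$. It now commutes with $\mathcal A$ and fixes $z$, so it restricts to an isomorphism from $F^\flat$ to $F'^\flat$.

Let $\Gamma$ be the group of automorphisms of $F$ that commute with $\mathcal A$ and fix $z$. By Theorem 1(ii), restriction maps $\Gamma$ onto $\operatorname{Aut}F^\flat$. Both are compact Lie groups, so the identity component $\Gamma^0$ maps onto the identity component. By Theorem 1(i) and induction, stage 2 can therefore produce $u=(g_0\gamma)|_L$ with $\gamma\in\Gamma^0$.

Then $g_0\gamma$ solves the equations of stage 3. For any solution $g_2$, the map $(g_0\gamma)^{-1}g_2$ satisfies (4) with the identity in place of $u$. So every solution is an isomorphism. Lemma 4(b) can produce one in the component of $g_0\gamma$, which completes the induction.

It remains to count. The recursion has depth at most $t$. At level $i$ the dimension is at most $3^im$ and the degree at most $3^id$. The number of polynomials obeys $r_{i+1}\le(r_i+2)^3(3^im)^{O(1)}$. Each level uses $O(k3^im)$ parameters and multiplies the degree of the recipe by $(3^tmd)^{O(1)}$. Thus the recipe has
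$$\nu=O(6^tm)\ \text{parameters},\qquad\text{degree }\delta=(3^tmd)^{O(t)},\qquad(3^tm)^{O(3^tm)}\ \text{members}.$$
Also $\log r_i=O\big(3^t(\log r+t+\log m)\big)$. Hence $r_i$, the number of members and $\delta^{O(\nu)}$ are all at most $(rd^m)^{\kappa(m)}$. All members can be expanded as polynomials in the parameters within this bound.

For each member $g$, form the sum of the squares of the entries of $g^Tg-I$ and of the coefficients of all $f'_j\circ g-f_j$. Sample every component of its real zero set, and evaluate $g$ at the sample points. Every value is an isomorphism. Continuous images of connected sets are connected, so every component of the set of isomorphisms is met. ∎

## IV. Tripartite states

Write $|\psi\rangle=\sum_a\psi_a\otimes|a\rangle$, where the $\psi_a$ are $n_1\times n_2$ matrices. Put $s=n_1+n_2$ and
$$X_\psi(y)=\begin{pmatrix}0&\sum_ay_a\psi_a\\0&0\end{pmatrix},\qquad P_0=\begin{pmatrix}I&0\\0&0\end{pmatrix}.$$
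The equation $(U_1\otimes U_2\otimes U_3)|\psi\rangle=|\phi\rangle$ says that $U_1\oplus\overline U_2$ conjugates $X_\psi(y)$ to $X_\phi(\overline U_3y)$ for all $y$. So the states are $G$-equivalent if and only if, for some block diagonal unitary $h$, the lists
$$\big(P_0,\ X_\psi(e_a)\big)_a\quad\text{and}\quad\big(P_0,\ X_\phi(he_a)\big)_a\tag{10}$$
are unitarily similar. Let $\mathcal W$ be the set of words given by Lemma 1 for the first list.

We first treat $D=0$. The last step of the proof is the lattice test for torus orbits, as in [17].

**Theorem 3.** If $D=0$, then $G$-equivalence can be decided in $M^{O(1)}$ operations.

*Proof.* Here $h=\operatorname{diag}(\chi_a)$. Let $\omega(w)_a$ be the number of letters $X(e_a)$ in $w$ minus the number of letters $X(e_a)^\dagger$. Let $t_w,t_w'$ be the traces of $w$ on the two lists (10) with $h=I$. By Lemma 1 we must solve
$$\chi^{\omega(w)}t'_w=t_w\qquad(w\in\mathcal W).$$
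Check that $|t_w|=|t'_w|$, and discard the words with $t_w=0$.

Every character of a subgroup of $\mathbb Z^{n_3}$ extends to $\mathbb Z^{n_3}$. So a solution exists if and only if $\prod_w(t_w/t'_w)^{c_w}=1$ for every integer relation $\sum_wc_w\omega(w)=0$. It suffices to test a basis of these relations, computing the powers by repeated squaring. ∎

**Theorem 4.** For tripartite states, $G$-equivalence can be decided in $M^{(1+m)\kappa(m)}$ operations, where $m=D\min\{D,\log^2M\}$.

*Proof.* Assume $D>0$. Let $E$ be the span of the blocks of size at least two, regarded as a real space of dimension $2D$. Write $h=u\oplus\operatorname{diag}(\chi)$, with $u$ acting on $E$.

In each word $w\in\mathcal W$, replace every occurrence of a basis vector of $E$ by a separate variable $y_i\in E$. Taking traces for $\psi$ and $\phi$ gives real-multilinear forms $p_w$ and $p'_w$. They have order $e\le2s^2$ and width at most $s^2$. Let $\omega(w)$ count only the basis vectors outside $E$. The lists (10) are unitarily similar if and only if
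$$\chi^{\omega(w)}\,p'_w\circ u=p_w\qquad(w\in\mathcal W).\tag{11}$$
Necessity is clear. Sufficiency follows from Lemma 1 by substituting basis vectors.

Let $Z$ be the set of block diagonal unitaries $u$ such that each $p'_w\circ u$ equals $p_w$ up to a phase. Let $K$ be the group defined in the same way with $p_w$ in place of $p'_w$. Then $Z$ is empty or a coset $u_0K$. We first describe $Z$ by a small system.

For a scalar $\theta$, the form $p'_w\circ u-\theta p_w$ has width at most $2s^2$. By Lemma 2 there is $k=O(\min\{D,\log^2M\})$ such that this form vanishes as soon as it vanishes on all subspaces of dimension at most $k$. For $x=(x_1,\dots,x_k)\in E^k$ and $\sigma:\{1,\dots,e\}\to\{1,\dots,k\}$, put
$$q_\sigma(x)=p_w(x_{\sigma(1)},\dots,x_{\sigma(e)}),$$
and define $q'_\sigma$ likewise. Then $p'_w\circ u=\theta p_w$ if and only if $q'_\sigma\circ u=\theta q_\sigma$ for all $\sigma$.

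We need only enough $\sigma$ for the pairs $(q_\sigma,q'_\sigma)$ to span all such pairs. To find them, read $w$ letter by letter and keep a basis among the pairs of partial products. These are pairs of matrices with polynomial entries, and they lie in a space of dimension at most $2s^2(e+1)^{2kD}$.

On $V=E^{2k}$, with coordinates $(x,\hat x)$, let $F$ consist of:

- the real and imaginary parts of $q_\sigma(x)\overline{q_\tau(\hat x)}$, for each $w$ and all retained $\sigma,\tau$;
- the real quadratic forms $\langle Av,v'\rangle$, where $v,v'$ are any of the $2k$ vector coordinates and $A$ is a block projection or $i$ times a block projection.

Define $F'$ in the same way from the $q'_\sigma$. The quadratic forms force an isomorphism to be $u^{\oplus2k}$, with $u$ a block diagonal unitary. For complex vectors, $a\otimes\bar a=b\otimes\bar b$ holds exactly when $a$ and $b$ differ by a phase. Hence the isomorphisms from $F$ to $F'$ are exactly the elements of $Z$, and $K=\operatorname{Aut}F$.

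The system has $4kD=O(m)$ variables, degree $M^{O(1)}$ and $M^{O(m)}$ members. So Theorem 2 gives, within the stated bound, a finite set $Z_0\subseteq Z$ meeting every component of $Z$.

The Lie algebra of $K$ is the solution space of a linear system, and so is its centre $\mathfrak z$. Choose orthonormal bases of the blocks of $E$ in which $\mathfrak z$ is diagonal. For each $u_0\in Z_0$, use Theorem 3 to decide whether (10) holds for some $h=(u_0\oplus I)h_0$ with $h_0$ diagonal in the new basis. Accept if one of these tests succeeds.

Acceptance clearly implies equivalence. Conversely, let $(u,\chi)$ solve (11). Then $u\in u_0K^0$ for some $u_0\in Z_0$. The identity component $K^0$ is compact and connected, so
$$u=u_0\,b\,\tau,\qquad b\in[K^0,K^0],\quad\tau\in\exp\mathfrak z.$$
The group $K$ acts on each nonzero $p_w$ by a character, so $p_w\circ b=p_w$. Since $p'_w\circ u_0$ is a multiple of $p_w$, we get $p'_w\circ u=p'_w\circ(u_0\tau)$. Thus $(u_0\tau,\chi)$ also solves (11). As $\tau$ is diagonal, the test for $u_0$ succeeds. ∎

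**Example 1.** Let $|\Phi\rangle$ be maximally entangled in $\mathbb C^n\otimes\mathbb C^n$. Let $W_1,\dots,W_c$ be unitaries with $\operatorname{tr}W_a^\dagger W_b=n\delta_{ab}$, and put
$$|\psi\rangle=\sum_{a=1}^c\lambda_a\,(W_a\otimes I)|\Phi\rangle\otimes|a\rangle,\qquad\lambda_1>\cdots>\lambda_c>0.$$
The first two reduced states are maximally mixed. Every matrix that [5] attaches to these two parties is a multiple of $I$. So the methods of [4,5] both leave the full group $U(n)\times U(n)$. The third party has the simple eigenvalues $\lambda_a^2$. Hence $D=0$, and Theorem 3 compares $|\psi\rangle$ with any other state in polynomial time.

**Example 2.** In Example 1, take all $\lambda_a$ equal and $c=\lfloor\sqrt n\rfloor$. All three reduced states are now maximally mixed, and [4,5] give no reduction. Solving the equations of Lemma 1 directly for the $c^2$ entries of $U_3$ gives the bound $n^{O(c^2)}=2^{O(n\log n)}$. Theorem 4 gives $2^{n^{1/2+o(1)}}$.

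## V. Multipartite pure states

**Theorem 5.** Let $N\ge3$ and choose any two parties. Let $D$ be the sum, over the other $N-2$ parties, of the multiplicities of the repeated nonzero eigenvalues of their reduced states. Put $m=D\min\{D,\log^2M\}$. Then LU equivalence can be decided in
$$M^{(1+m)\kappa(m)}\ \le\ \exp\!\big((1+D)\,\kappa(D)\log^4M\big)$$
operations. The same bound holds for equivalence under any block group of degeneracy $D$.

*Proof.* Number the chosen parties $1$ and $2$. By Section II it suffices to treat a block group.

Contracting $|\psi\rangle$ with vectors $y^{(3)},\dots,y^{(N)}$ gives an $n_1\times n_2$ matrix, and hence a matrix $X_\psi(y^{(3)},\dots,y^{(N)})$ as before. Criterion (10) holds with one letter for each tuple of basis vectors and with $h=(h_3,\dots,h_N)$. The vector $\omega(w)$ now has one coordinate for each basis vector of each of these parties. The proof of Theorem 3 is unchanged.

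In the proof of Theorem 4, let $E=\bigoplus_{j\ge3}E_j$, where $E_j$ is spanned by the blocks of party $j$ of size at least two. Replace each occurrence of a basis vector of $E_j$ by the $E_j$-component of a separate variable in $E$.

The forms $p_w$ now have order at most $2s^2N$. At any cut, the left arguments enter only through an $s\times s$ matrix product and a partial tensor product of the vectors in the current letter. So the width is at most $s^2M$. Since $s\le M$ and $N\le\log_2M$, Lemma 2 again gives $k=O(\min\{D,\log^2M\})$. In the search for spanning pairs, each letter offers at most $k^N\le M^{\log_2k}$ choices, which is within the bound. The rest of the proof is unchanged.

The second form of the bound follows from $\kappa(m)\le\kappa(D)\kappa(\log^2M)$ and $\kappa(\log^2M)=O(\log M)$. ∎

**Corollary 1.** LU equivalence is decidable in polynomial time when $D$ is bounded. For fixed $N$ and local dimensions at most $n$, it is decidable for all states in $2^{n^{1+o(1)}}$ operations.

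**Corollary 2.** LU equivalence of bipartite mixed states is decidable in polynomial time if one of $\rho_{AB}$, $\rho_A$, $\rho_B$ has no repeated nonzero eigenvalue.

*Proof.* Two mixed states are LU equivalent exactly when their purifications are. The three reduced states of a purification have the nonzero spectra of $\rho_A$, $\rho_B$ and $\rho_{AB}$. Apply Theorem 5 with $D=0$. ∎

## VI. Conclusion

We have given a complete test for the LU equivalence of multipartite pure states. The reductions of [4,5] lead to an easy problem when the symmetry of every party shrinks to phases. Our test is polynomial even when two parties keep their full unitary groups, and its exponent grows almost linearly with the degeneracy of the others.

The bounds count exact real operations, and we make no claim about bit complexity. We also leave open whether the total degeneracy $D$ can be replaced by the largest multiplicity among the $N-2$ parties.
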